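\documentclass[12pt,leqno]{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem*{theorem4}{Theorem 4}
\newtheorem*{theorem5}{Theorem 5}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\RAT}{\mathrm{RAT}}
\newcommand{\RATo}{\mathrm{RAT}^{\mathrm{out}}}
\newcommand{\RATe}{\mathrm{RAT}^{\mathrm{ext}}}
\newcommand{\RCBR}{\mathrm{RCBR}}
\newcommand{\RCBRH}{\mathrm{RCBR}^{\mathrm{H}}}
\newcommand{\RCBRe}{\mathrm{RCBR}^{\mathrm{ext}}}
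\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\KEA}{\mathsf{KEA}}
\newcommand{\marg}{\operatorname{marg}}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\bel}{\operatorname{bel}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{Hierarchies of Beliefs and Random Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Fundamental Theorem of Epistemic Game Theory, stated for Harsanyi type spaces and arbitrary games on Polish spaces, is consistent with the Axiom of Choice and requires no large cardinals. After more than continuum many random reals are added, the rationalizable strategies of every game are themselves the types of a countably additive type space in which rationality is common belief. This statement is equivalent to the assertion that every transition function, measurable or not, extends to a Markov kernel. It follows that the equivalence of rationalizability with rationality and common belief in rationality, for universally measurable best response relations, is independent of $\ZFC$. We also obtain an exact epistemic characterization covering all games, and give counterexamples in $\ZFC$ to three other formulations.
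\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The Fundamental Theorem of Epistemic Game Theory compares two ways of defending a choice of strategy. The first is to exhibit a set of strategies for each player, every member of which is a best response to some belief concentrating on the set of the other player. The strategies with such a defense are the rationalizable strategies of Bernheim \cite{bern} and Pearce \cite{pearce}. The second is to exhibit a type, carrying an entire hierarchy of beliefs, which plays the strategy and satisfies rationality and common belief in rationality (RCBR). The substance of the theorem, which goes back to \cite{bd87} and \cite{tw}, is that a defense of the first kind can be turned into one of the second.

For finite games the proof takes a line: let the types of a player be her rationalizable strategies, and let the type $s$ hold a belief that justifies $s$. In an infinite game the justifying belief need not depend measurably on $s$, and then the opponent is left without a second-order belief. Arieli \cite{arieli} overcame this difficulty for continuous games on Polish spaces. Zoble \cite{z} posed the problem for an arbitrary pair $E$ of relations
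$$E_i\subseteq X_i\times\Delta(X_j)$$
between strategies and beliefs, of which best response relations are the main example.\footnote{The strategy spaces $X_1,X_2$ are Polish, $\Delta(X)$ is the space of Borel probability measures on $X$, and $j$ is always the opponent of $i$. Full definitions are in Section 2.} Write $\RAT(E)$ for the rationalizable strategies, and $\RCBR(E)$ for the strategies consistent with $E$ and common belief in $E$ in the universal type space.

\begin{theorem} (Zoble \cite{z,zerp}) Over $\mathsf{ZF+DC}$, the equality $\RAT(E)=\RCBR(E)$ holds for all $E$ if and only if every relation on the reals has a Borel uniformization almost everywhere. It is therefore equiconsistent with an inaccessible cardinal and contradicts the Axiom of Choice. Under the Continuum Hypothesis it fails for a universally measurable $E$.
\end{theorem}

The positive results of \cite{arieli,z,zdet} that are compatible with choice all assume that $E$ is definable, and beyond the analytic case they use determinacy. We ask what can be true in $\ZFC$ when nothing at all is assumed about $E$.

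In the definition of $\RCBR(E)$, a type believes a set only if the set contains a Borel set of probability one. The type spaces of Harsanyi \cite{harsanyi}, in the measurable form given to them by Heifetz and Samet \cite{hs98}, come with their own $\sigma$-algebras of events. Such a space consists of measurable spaces $\Omega_i$, measurable strategy maps $\sigma_i:\Omega_i\to X_i$, and Markov kernels $\beta_i$ that give each type in $\Omega_i$ a countably additive belief on $\Omega_j$. We call it a \emph{model of $E$} if the strategy and the first-order belief of every type are related by $E$, and we let $\RCBRH(E)$ consist of the strategies played in models of $E$. When $E$ is universally measurable this is the same as $\RCBR(E)$. A model is \emph{canonical} if its types are strategies and each plays itself, as in the proof for finite games.

By a \emph{random extension} we mean a model obtained from any model $V$ of $\ZFC$ by forcing with the measure algebra of $2^\kappa$, where $\kappa>(2^{\aleph_0})^V$ is a cardinal. Our main result is that in such a model the proof for finite games can always be carried out.

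\begin{theorem1} In a random extension, every pair $E$ of relations between strategies and beliefs has a canonical model whose types are exactly the rationalizable strategies. In particular
$$\RAT(E)\subseteq\RCBRH(E).$$
Thus if $\ZFC$ is consistent, so is $\ZFC$ together with the statement that in every game on Polish strategy spaces, every rationalizable strategy is played under rationality and common belief in rationality in a Harsanyi type space.
\end{theorem1}

The theorem rests on a principle of probability theory that makes no reference to games.

\begin{quote} ($\KEA$) For every Polish space $X$ and every function $K:X\to\Delta(X)$ there are a $\sigma$-algebra $\Sigma$ containing the Borel sets and a Markov kernel $\bar K$ on $(X,\Sigma)$ such that $\bar K(x)$ extends $K(x)$ for every $x$.
\end{quote}

\noindent We call this the Kernel Extension Axiom. Combined with the Ionescu Tulcea theorem, it says that every transition function generates a countably additive Markov chain. It takes over the role that measurable uniformization has in \cite{z}.

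\begin{theorem2} The following statements, which hold in every random extension, are equivalent in $\ZFC$.
\begin{enumerate}
\item The Kernel Extension Axiom.
\item Every $E$ has a canonical model on $\RAT(E)$.
\item Every game with compact Polish strategy spaces, in which each payoff is continuous in the strategy of the opponent, has a canonical model on its rationalizable strategies.
\end{enumerate}
\end{theorem2}

If Lebesgue measure extends to all sets of reals then $\KEA$ is immediate, with $\Sigma$ the power set. That hypothesis is equiconsistent with a measurable cardinal \cite{solovay}. Without large cardinals, the closest earlier result is Carlson's theorem that after adding random reals, Lebesgue measure extends to any countable family of sets (see \cite{carlson} and 552N of \cite{fremlin}). One application of Carlson's theorem supplies second-order beliefs. However, these beliefs define new nonmeasurable sets, and the process must be repeated. An extension of Lebesgue measure need not extend any further, by a theorem of Grzegorek \cite{grz}, and a coherent sequence of measures need not have a countably additive limit, as \cite{hs99} shows for belief hierarchies. What $\KEA$ asks for is a fixed point of the process.

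We obtain the fixed point in two steps. First we sample a strategy from a given belief, sample another from the belief that justifies it, and so on, and we show that a large tree of such samples is described by a single Borel function of independent random reals. Then we use that function to attach a belief hierarchy to each strategy on the tree. A strategy can occur at many nodes, and we make its hierarchy unique by moving it to the first node from which it has positive probability.

Theorem 1 also settles the universally measurable case of the problem as it is posed in Section 4 of \cite{z}, with no change of definitions.

\begin{theorem3} In a random extension, $\RAT(E)=\RCBR(E)$ for every universally measurable $E$. This statement is therefore independent of $\ZFC$.
\end{theorem3}

It is shown in \cite{zcorr}, using work of Larson, Neeman and Shelah \cite{lns}, that total universally measurable relations can be uniformized almost everywhere in the random model. That result does not directly give Theorem 3, because the relation to be uniformized involves $\RAT(E)$, which need not be universally measurable even when $E$ is.

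For general $E$ the converse of Theorem 1 depends on what it means to believe a nonmeasurable set of strategies. The definition of $\RAT(E)$ requires inner measure one. The variant used by Arieli, which we denote by $\RATo(E)$, requires outer measure one, and we always have $\RCBRH(E)\subseteq\RATo(E)$. An intermediate notion gives an exact theorem. Call a belief \emph{extendible} if it can be extended to any countable list of further events. Let $\RATe(E)$ be the result of iterated deletion when beliefs on the surviving strategies must be extendible, and let $\RCBRe(E)$ consist of the strategies played in models whose beliefs are extendible.

\begin{theorem4} In a random extension of a model of the Continuum Hypothesis, every $E$ satisfies
$$\RAT(E)\subseteq\RATe(E)=\RCBRe(E)\subseteq\RCBRH(E)\subseteq\RATo(E).$$
\end{theorem4}

Theorem 1 can only be a consistency result, since its conclusion fails under the Continuum Hypothesis (Proposition \ref{carlson}). Our last theorem shows that three other formulations are false outright.

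\begin{theorem5} In $\ZFC$ there are games $G_1,G_2,G_3$ with compact Polish strategy spaces such that $G_1$ has universally measurable payoffs and
\begin{enumerate}
\item $\RAT(G_1)\not\subseteq\RCBR(G_1)$,
\item $\RCBRH(G_2)\not\subseteq\RAT(G_2)$,
\item $\RATo(G_3)\not\subseteq\RCBRH(G_3)$.
\end{enumerate}
\end{theorem5}

\section{Background and Harsanyi Type Spaces}

We work in $\ZFC$. Let $C=2^\omega$, let $m$ be the coin-tossing measure on $C$, and let $\oplus$ denote disjoint union. For $\mu\in\Delta(X)$ and $S\subseteq X$ we write $\mu(S)=1$ if $S$ contains a Borel set of measure one, and we write $\mu^*$ for outer measure. If $\mu^*(S)=1$, the \emph{trace} of $\mu$ on $S$ is the probability measure $B\cap S\mapsto\mu(B)$ on the relatively Borel sets. Two measures are \emph{equivalent} if they have the same null sets. A \emph{Markov kernel} $\beta$ from one measurable space to another assigns to each point $a$ of the first a probability measure $\beta(a)$ on the second, so that $a\mapsto\beta(a)(B)$ is measurable for every measurable $B$. We use freely that integration against a Borel kernel preserves Borel measurability, and that equivalence is a Borel relation on $\Delta(X)$ (see Section 17 of \cite{kechris}).

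\begin{defn} A \emph{game} $G$ consists of Polish spaces $X_1,X_2$ and bounded functions $\pi_i:X_i\times X_j\to\mathbb R$ such that every section $\pi_i(s,\cdot)$ is universally measurable. This ensures that expected payoffs exist. Nothing is assumed about the dependence on $s$. The best response relation $E^G_i$ consists of the pairs $(s,\mu)$ such that $s$ maximizes $\int\pi_i(s,y)\,d\mu(y)$ over $X_i$. Notions defined for relations are applied to $G$ through $E^G$.
\end{defn}

\begin{defn}\label{rat} Let $E_i\subseteq X_i\times\Delta(X_j)$ for $i=1,2$. A pair $(S_1,S_2)$ of sets of strategies is \emph{$E$-justified} if for each $i$ and $s\in S_i$ there is $\mu$ with $(s,\mu)\in E_i$ and $\mu(S_j)=1$. Justified pairs are closed under coordinatewise unions, and $\RAT(E)$ is the largest one. Replacing $\mu(S_j)=1$ by $\mu^*(S_j)=1$ defines $\RATo(E)$ (see Remark 2.6 of \cite{z}). Inclusions between pairs are meant coordinatewise.
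\end{defn}

Both pairs are also obtained by transfinite deletion of unjustified strategies. If all stages of the deletion are universally measurable, then the two procedures agree stage by stage.

\begin{defn} Let $T_i$ be the Polish universal type space of Brandenburger and Dekel \cite{bd93}, with its homeomorphism $\lambda_i:T_i\to\Delta(X_j\times T_j)$. Put
\begin{align*}
R^1_i&=\{(s,\tau)\in X_i\times T_i \mid (s,\marg_{X_j}\lambda_i(\tau))\in E_i\},\\
R^{n+1}_i&=\{(s,\tau)\in R^n_i\mid\lambda_i(\tau)(R^n_j)=1\}.
\end{align*}
Then $\RCBR(E)_i$ is the projection of $\bigcap_nR^n_i$ to $X_i$.
\end{defn}

\begin{defn} A \emph{type space} consists of measurable spaces $(\Omega_i,\Sigma_i)$, measurable maps $\sigma_i:\Omega_i\to X_i$, and Markov kernels $\beta_i$ from $\Omega_i$ to $\Omega_j$. It is a \emph{model of $E$} if
$$(\sigma_i(a),(\sigma_j)_*\beta_i(a))\in E_i$$
for each $i$ and $a\in\Omega_i$. We let $\RCBRH(E)_i$ be the union of the sets $\sigma_i[\Omega_i]$ over all models of $E$. A model is \emph{canonical on $(S_1,S_2)$} if $\Omega_i=S_i$ and $\sigma_i$ is the inclusion map.
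\end{defn}

\begin{rem} Nothing is lost by asking that $E$ hold at every type. Suppose that in some type space there are decreasing events $A^n_i\in\Sigma_i$ such that $E$ holds on $A^1_i$ and every type in $A^{n+1}_i$ gives $A^n_j$ probability one. Then the sets $\bigcap_nA^n_i$ form a model of $E$.
\end{rem}

We recall the standard universal property of $T_i$ (see \cite{mz,hs98}).

\begin{lem}\label{univ} For every type space there is a unique pair of measurable maps $h_i:\Omega_i\to T_i$ such that
$$\lambda_i(h_i(a))=(\sigma_j,h_j)_*\beta_i(a)\quad\text{for all }a\in\Omega_i.$$
\end{lem}

\begin{proof} A point $\tau\in T_i$ is a sequence $(\tau^1,\tau^2,\dots)$, where $\tau^{n+1}$ is the marginal of $\lambda_i(\tau)$ on the strategy and the first $n$ coordinates of the opponent. So the equation forces
$$h^{n+1}_i(a)=(\sigma_j,h^1_j,\dots,h^n_j)_*\beta_i(a)\qquad(n\geq0).$$
This recursion defines measurable maps into the coherent hierarchies, and the Kolmogorov extension of $h_i(a)$ is $(\sigma_j,h_j)_*\beta_i(a)$. By induction each $h_i(a)$ satisfies every finite level of certainty of coherency, and hence lies in $T_i$.
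\end{proof}

\begin{lem}\label{easy} For every $E$ we have
$$\RCBR(E)\subseteq\RAT(E)\quad\text{and}\quad\RCBRH(E)\subseteq\RATo(E).$$
If $E$ is universally measurable then $\RCBRH(E)=\RCBR(E)$.
\end{lem}

\begin{proof} The first inclusion is Lemma 3.5 of \cite{z}. For the second, every first-order belief in a model gives outer measure one to $\sigma_j[\Omega_j]$.

Now let $E$ be universally measurable. If a set $A$ is universally measurable then so is the map $\nu\mapsto\nu(A)$, by Corollary 7.46.1 of \cite{bs}. So every $R^n_i$ is universally measurable. Given a model of $E$, each map $(\sigma_i,h_i)$ takes values in $R^1_i$. If these maps take values in $R^n_1$ and $R^n_2$, then $R^n_j$ has outer measure one, and hence measure one, for every $\lambda_i(h_i(a))$. So they take values in $R^{n+1}_1$ and $R^{n+1}_2$. This gives $\RCBRH(E)\subseteq\RCBR(E)$. Conversely, the sets $\bigcap_nR^n_i$, with the traces of the measures $\lambda_i(\tau)$, form a model of $E$.
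\end{proof}

\section{The Kernel Extension Axiom}

\begin{defn} Let $X$ be Polish, $S\subseteq X$, and $K:S\to\Delta(X)$. A \emph{kernel extension} of $K$ is a $\sigma$-algebra $\Sigma$ on $S$ containing the relatively Borel sets, together with a Markov kernel $\bar K$ on $(S,\Sigma)$, such that
$$\bar K(s)(B\cap S)=K(s)(B)$$
for all $s\in S$ and Borel $B\subseteq X$. Thus $\KEA$ says that a kernel extension exists whenever $S=X$.
\end{defn}

\begin{rem}\label{restrict} Under $\KEA$, a kernel extension exists whenever $K(s)(S)=1$ for all $s\in S$. Indeed, put $K(x)=\delta_x$ for $x\notin S$ and take a kernel extension on $X$. For $s\in S$ the measure $\bar K(s)$ concentrates on a Borel subset of $S$, so $A\cap S\mapsto\bar K(s)(A)$ is well defined and gives the required kernel. Since every Polish space is Borel isomorphic to a Borel subset of $C$, this also shows that $\KEA$ follows from its special case $X=C$.
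\end{rem}

\begin{rem}\label{sum} Suppose $K_i:S_i\to\Delta(X_j)$ has graph contained in $E_i$ for each $i$. Regard $K_1\cup K_2$ as a function from $S_1\oplus S_2$ to $\Delta(X_1\oplus X_2)$. Any kernel extension of this function, restricted to the two summands, is a canonical model of $E$ on $(S_1,S_2)$.
\end{rem}

To pass from games back to kernels we use the quadratic scoring rule of Brier \cite{brier}. Let $C^+=C\oplus\{*\}$, list the clopen subsets of $C^+$ as $O_0,O_1,\dots$, and define a continuous $q:\Delta(C^+)\times C^+\to[-1,0]$ by
$$q(\nu,y)=-\sum_n2^{-n-1}\big(\nu(O_n)-1_{O_n}(y)\big)^2.$$
For $\mu,\nu\in\Delta(C^+)$ we have
\begin{equation}\label{score}
\int q(\mu,y)\,d\mu(y)-\int q(\nu,y)\,d\mu(y)=\sum_n2^{-n-1}\big(\nu(O_n)-\mu(O_n)\big)^2,
\end{equation}
which is positive unless $\nu=\mu$.

\begin{defn} Let $S_i\subseteq C$ and $K_i:S_i\to\Delta(C)$. The game $G(K_1,K_2)$ has the compact strategy spaces $X_1=X_2=C\oplus\Delta(C^+)$. Let $\phi:X_j\to C^+$ be the identity on $C$ and take the value $*$ elsewhere. The payoffs are
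$$\pi_i(s,y)=\begin{cases}
q(K_i(s),\phi(y))& s\in S_i,\\
-2& s\in C\setminus S_i,\\
q(s,\phi(y))& s\in\Delta(C^+).
\end{cases}$$
They are continuous in $y$.
\end{defn}

\begin{lem}\label{br} In $G(K_1,K_2)$, a strategy $s\in C$ of player $i$ is a best response to $\mu$ if and only if $s\in S_i$ and $\mu=K_i(s)$.
\end{lem}

\begin{proof} The forecast $\phi_*\mu$ is an available strategy. So by (\ref{score}), $s$ is a best response exactly when $s\in S_i$ and $K_i(s)=\phi_*\mu$. As $K_i(s)$ gives $*$ no mass, the last equation is equivalent to $\mu=K_i(s)$.
\end{proof}

\begin{thm}\label{equiv} The three statements of Theorem 2 are equivalent.
\end{thm}

\begin{proof} Assume (1). For each $s\in\RAT(E)_i$ choose $K_i(s)$ with $(s,K_i(s))\in E_i$ and $K_i(s)(\RAT(E)_j)=1$. Then (2) follows from Remarks \ref{restrict} and \ref{sum}. Statement (3) is a special case of (2).

Assume (3) and let $K:C\to\Delta(C)$. Put $K_1=K$ and $K_2(s)=\delta_s$ for $s\in C$. By Lemma \ref{br} the pair $(C,C)$ is justified in $G(K_1,K_2)$. Take a canonical model on the rationalizable strategies, and note that $\Sigma_1$ and $\Sigma_2$ contain the Borel subsets of $C$. For $s\in C$, the lemma shows that $\beta_1(s)$ extends $K(s)$ and that $\beta_2(s)$ is the point mass at $s$. Let $\Sigma$ consist of the members of $\Sigma_1$ contained in $C$. Every $A\in\Sigma$ satisfies
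$$A=\{s\in C\mid\beta_2(s)(A)=1\}\in\Sigma_2.$$
So $\bar K(s)=\beta_1(s)\res\Sigma$ is defined, and it is a kernel extension of $K$.
\end{proof}

\begin{prop}\label{carlson} Suppose $\RAT(G)\subseteq\RCBRH(G)$ for every game $G$. Then $m$ can be extended to any countable family of subsets of $C$. In particular the Continuum Hypothesis fails.
\end{prop}

\begin{proof} Given sets $A_n\subseteq C$, let $g(s)\in C$ be the characteristic function of $\{n\mid s\in A_n\}$. Put $K_1(s)=m$ and $K_2(s)=\delta_{g(s)}$ for all $s\in C$. Every member of $C$ is rationalizable in $G(K_1,K_2)$, so some model has a type $a\in\Omega_1$ with $\sigma_1(a)\in C$. By Lemma \ref{br}, $\sigma_2^{-1}(A_n)$ is the set of types in $\sigma_2^{-1}(C)$ whose first-order belief gives probability one to $\{y\in C\mid y(n)=1\}$. Hence it belongs to $\Sigma_2$. Thus $A\mapsto\beta_1(a)(\sigma_2^{-1}(A))$ extends $m$ and measures every $A_n$. By the theorem of Banach and Kuratowski \cite{bk}, under the Continuum Hypothesis there is a countable family for which this is impossible.
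\end{proof}

\section{Belief Hierarchies and Random Reals I}

Fix a ground model $V$, let $\theta=(2^{\aleph_0})^V$, and let $\kappa>\theta$ be a cardinal. In $V$ let $P$ be the coin-tossing measure on the product $\sigma$-algebra of $2^\kappa$. Let $r\in2^\kappa$ be generic for its measure algebra. For $J\subseteq\kappa$ in $V$ write $V_J=V[r\res J]$. Borel sets and functions of $V$ are interpreted in $V[r]$ through their codes.

A \emph{block} is an injection $e:\omega\to\kappa$ that belongs to $V$. When we say that blocks are disjoint, or lie in a set, we refer to their ranges. A \emph{random variable} is a function on $2^\kappa$ of the form $\xi(w)=F(w\circ e)$, where $e$ is a block and $F\in V$ is a Borel map from $C$ to a Polish space. It is \emph{supported by} $J$ if $e$ can be taken to lie in $J$. We use the following standard facts (see \cite{kunen} or Chapter 3 of \cite{bj}).

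\begin{enumerate}
\item[(R1)] Cardinals are preserved. Any $\theta$ reals of $V[r]$ lie in a single $V_J$ with $|J|=\theta$, and every such $V_J$ has exactly $\theta$ reals.
\item[(R2)] Every name for a point of a Polish space of $V$ is forced to equal $\xi(r)$ for some random variable $\xi$. For measurable $B\subseteq2^\kappa$ in $V$, the Boolean value of $r\in B$ is the class of $B$.
\item[(R3)] Let $(e_n)\in V$ be a finite or infinite sequence of blocks, disjoint from each other and from $J$. Then $(r\circ e_n)$ is random over $V_J$ for the product of copies of $m$. That is, it avoids every null Borel set coded in $V_J$.
\end{enumerate}

\begin{defn} In $V[r]$, let $\mu$ be a probability measure on a standard Borel space $X$. A set $S\subseteq X$ is \emph{thick} for $\mu$ if
$$S\cap B\not\subseteq\bigcup\mathcal N$$
whenever $B$ is Borel, $\mu(B)>0$, and $\mathcal N$ is a family of at most $\theta$ Borel $\mu$-null sets.
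\end{defn}

A thick set has outer measure one, and its supersets are thick.

\begin{lem}\label{thick} The following hold in $V[r]$.
\begin{enumerate}
\item If $S$ is thick for $\mu$, $\nu\ll\mu$, and $g$ is Borel, then $g[S]$ is thick for $g_*\nu$.
\item If $I\in V$ is a set of $\theta^+$ pairwise disjoint blocks, then $\{r\circ e\mid e\in I\}$ is thick for $m$.
\item If $\mu(S)=1$ then $S$ is thick for $\mu$.
\end{enumerate}
\end{lem}

\begin{proof} For (1), let $D$ be the set where a Borel version of $d\nu/d\mu$ is positive. A Borel set $B$ is $\nu$-null if and only if $B\cap D$ is $\mu$-null, so $S$ is thick for $\nu$. Now take preimages under $g$.

For (2), let $B$ and the members of $\mathcal N$ be coded in $V_J$, where $|J|=\theta$. At most $\theta$ members of $I$ meet $J$, so in $V$ we can choose distinct $e_0,e_1,\dots\in I$ disjoint from $J$. By (R3), all the reals $r\circ e_n$ avoid $\bigcup\mathcal N$, and at least one of them lies in $B$.

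For (3), $C$ is thick for $m$ by (2), and $\mu$ is the image of $m$ under a Borel map with values in $S$.
\end{proof}

Let $Z=C\times\Delta(C)\times C$. We write $z=(\pt(z),\bel(z),\lab(z))$, and think of $z$ as a point equipped with a belief and a label. Concatenation in $C^{<\omega}$ is written by juxtaposition, and $v\wedge v'$ is the longest common initial segment of $v$ and $v'$.

\begin{defn} A set $A\subseteq Z$ is \emph{self-sustaining} if $\pt[A]$ is thick for $\bel(z)$ for every $z\in A$.
\end{defn}

\begin{defn} Let $f:C^{<\omega}\to Z$ be Borel. We call $v\in C^{<\omega}$ \emph{faithful} if the image of $m$ under $u\mapsto\pt(f(vu))$ is equivalent to $\bel(f(v))$. For $n\geq0$ let
$$W_n(v,z)=m^n(\{b\in C^n\mid f(vb)=z\}),$$
and let $\At(v)$ be the set of $z$ such that $W_n(v,z)>0$ for some $n$.
\end{defn}

Thus $\At(v)$ consists of the values that have positive probability as seen from $v$. It is countable and contains $f(v)$. Faithfulness and the relation $z\in\At(v)$ are Borel. The next lemma says that independent continuations of $v$ share no values except these.

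\begin{lem}\label{collide} For all $v\in C^{<\omega}$ and $k,l\geq0$, almost every $(b,c)\in C^k\times C^l$ satisfies
$$\At(vb)\cap\At(vc)\subseteq\At(v).$$
\end{lem}

\begin{proof} If $z\notin\At(v)$, then for each $n$
$$\int W_n(vc,z)\,dm^l(c)=W_{l+n}(v,z)=0,$$
so $z\notin\At(vc)$ for almost every $c$. For fixed $b$, apply this to the countably many $z\in\At(vb)\setminus\At(v)$. The set of exceptional pairs is analytic, hence measurable, and Fubini's theorem finishes the proof.
\end{proof}

\begin{thm}\label{tree} In $V[r]$, let $A\subseteq Z$ be self-sustaining and let $z_0\in A$. There are a Borel map $f:C^{<\omega}\to Z$ and a nonempty set $U\subseteq C^{<\omega}$, closed under initial segments, such that
\begin{enumerate}
\item $f(\emptyset)=z_0$ and $f[U]\subseteq A$;
\item for $v\in U$ and $n\geq0$, the set $\{b\in C^n\mid vb\in U\}$ is thick for $m^n$;
\item every $v\in U$ is faithful;
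\item $\At(v)\cap\At(v')\subseteq\At(v\wedge v')$ for all $v,v'\in U$.
\end{enumerate}
\end{thm}

\begin{proof} Choose names $\dot A$ and $\dot z_0$. We may assume that the hypotheses are forced by every condition, since where they fail we can use instead a self-sustaining singleton $\{(x,\delta_x,x)\}$. Until the end of Claim \ref{homog} we work in $V$. Let $\mathcal A$ be the set of $Z$-valued random variables $\xi$ such that $\xi(r)\in\dot A$ is forced by every condition, and let $\xi_0\in\mathcal A$ represent $\dot z_0$.

Let $J\subseteq\kappa$ have size $\theta$, and let $\xi\in\mathcal A$ be supported by $J$. On the product $\sigma$-algebra of $2^J\times C$ define
$$Q(B)=\int\bel(\xi(w))(B_{w\res J})\,dP(w),$$
where the subscript denotes a section. For $\eta\in\mathcal A$ let $P_\eta$ be the image of $P$ under $w\mapsto(w\res J,\pt(\eta(w)))$. We call $\eta$ a \emph{sample for $\xi$ over $J$} if $P_\eta$ is equivalent to $Q$.

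\begin{claim}\label{sample} For all such $\xi$ and $J$ there is a sample $\eta\in\mathcal A$.
\end{claim}

\begin{proof} We first show that if $Q(B)>0$, then some $\eta\in\mathcal A$ has $P_\eta\ll Q$ and $P_\eta(B)>0$. In a generic extension put $\mu=\bel(\xi(r))$. By (R1) at most $\theta$ Borel $\mu$-null sets are coded in $V_J$. By thickness there is $z\in A$ such that $\pt(z)$ avoids all of them, and such that $\pt(z)\in B_{r\res J}$ in case $\mu(B_{r\res J})>0$. By the maximum principle and (R2), some $\eta\in\mathcal A$ is forced to be such a $z$. If $Q(N)=0$, then $N_{r\res J}$ is forced to be a $\mu$-null set coded in $V_J$, and so $P_\eta(N)=0$. Moreover
$$P_\eta(B)\geq P(\{w\mid\bel(\xi(w))(B_{w\res J})>0\})>0.$$

Now choose $\eta_n\in\mathcal A$ with $P_{\eta_n}\ll Q$ so as to maximize the $Q$-measure of $\bigcup_n\{dP_{\eta_n}/dQ>0\}$. By the previous paragraph this union has full measure. Take a block $e$ disjoint from $J$ and from countable supports of the $\eta_n$. Let $n(w)$ be the position of the first $1$ in $w\circ e$, or $0$ if there is none, and put $\eta(w)=\eta_{n(w)}(w)$. Then $\eta\in\mathcal A$, and $P_\eta=\sum_n2^{-n-1}P_{\eta_n}$ is equivalent to $Q$.
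\end{proof}

A \emph{pattern} is a sequence $F$ of Borel maps $F_n:C^{n+1}\to Z$. There are $\theta$ patterns. For a sequence of blocks $\vec e=(e_0,\dots,e_n)$, let $F[\vec e\,]$ be the random variable
$$w\mapsto F_n(w\circ e_0,\dots,w\circ e_n).$$

\begin{claim}\label{homog} There are a pattern $F$ and pairwise disjoint blocks $e_p$, for $p\in(\theta^+)^{<\omega}$, with the following properties.\footnote{Counting isomorphism types of names and passing to a $\Delta$-system is a familiar method for random reals; compare \cite{carlson,lns}. The claim is a form of that method for trees, in the spirit of the partition and $\Delta$-system theorems of Rubin and Shelah \cite{rs}. We prove what we need directly.}
\begin{enumerate}
\item[(a)] $F[e_\emptyset]=\xi_0$.
\item[(b)] $F[e_{p\res0},\dots,e_{p\res n}]\in\mathcal A$ for every $p$ of length $n$.
\item[(c)] For each $n$ and almost every $v\in C^{n+1}$, the image of $m$ under the map $u\mapsto\pt(F_{n+1}(v,u))$ is equivalent to $\bel(F_n(v))$.
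\end{enumerate}
\end{claim}

\begin{proof} For each pattern $F$ we define a decreasing sequence of sets. Let $\mathcal T^0_F$ consist of all $\vec e$ with $F[\vec e\,]\in\mathcal A$. Let $\mathcal T^{\alpha+1}_F$ consist of those $\vec e\in\mathcal T^\alpha_F$ such that for every $J\subseteq\kappa$ of size at most $\theta$ there is a block $e$ disjoint from $J$ with $(\vec e,e)\in\mathcal T^\alpha_F$. Take intersections at limits, and let $\mathcal T^\infty_F$ be the eventual value. If $\vec e\in\mathcal T^\alpha_F\setminus\mathcal T^{\alpha+1}_F$, we say that $\vec e$ has \emph{$F$-rank} $\alpha$, and we fix a set $J(F,\vec e\,)$ of size at most $\theta$ that witnesses its removal.

Call a set $J\subseteq\kappa$ of size $\theta$ \emph{closed} if $J(F,\vec e\,)\subseteq J$ for every pattern $F$ and every $\vec e$ that has an $F$-rank and whose blocks lie in $J$. A set of size $\theta$ contains only $\theta^{\aleph_0}=\theta$ blocks. So a closure process of length $\omega_1$ shows that every subset of $\kappa$ of size at most $\theta$ is contained in a closed set.

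We now construct one infinite sequence of samples, and only afterwards read off its pattern. Let $J_{-1}=\emptyset$. Given $\xi_n\in\mathcal A$, choose a closed $J_n\supseteq J_{n-1}$ that supports $\xi_n$, with $J_n\setminus J_{n-1}$ infinite, and let $\xi_{n+1}$ be a sample for $\xi_n$ over $J_n$. Choose a countable $I\subseteq\bigcup_nJ_n$ such that, for each $n$, the set $I\cap J_n$ supports $\xi_n$ and the set $I\cap(J_n\setminus J_{n-1})$ is infinite. Let $d_n$ be a block enumerating the latter set. Then there is a pattern $F$ with
$$F[d_0,\dots,d_n]=\xi_n\quad\text{for all }n.$$

To check (c), take the equivalent measures $P_{\xi_{n+1}}$ and $Q$ on $2^{J_n}\times C$, and project them to $C^{n+1}\times C$ using the blocks $d_0,\dots,d_n$. The projections are equivalent, and both have first marginal $m^{n+1}$. Their conditional measures on $C$ are therefore equivalent almost everywhere, and these are the two measures in (c).

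Next we show that $(d_0)\in\mathcal T^\infty_F$. Every $(d_0,\dots,d_n)$ belongs to $\mathcal T^0_F$. Suppose that $(d_0,\dots,d_n)$ has $F$-rank $\alpha$. Since $J_n$ is closed, it contains $J(F,(d_0,\dots,d_n))$, so $d_{n+1}$ is disjoint from that set. Hence $(d_0,\dots,d_{n+1})\notin\mathcal T^\alpha_F$, and this sequence has an $F$-rank smaller than $\alpha$. If $(d_0)$ had an $F$-rank we would thus obtain an infinite descending sequence of ordinals.

Finally, well-order $(\theta^+)^{<\omega}$ in type $\theta^+$ so that every sequence comes after its proper initial segments. Put $e_\emptyset=d_0$. Choose the remaining $e_p$ recursively so that
$$(e_{p\res0},\dots,e_{p\res|p|})\in\mathcal T^\infty_F$$
and $e_p$ is disjoint from all blocks chosen earlier. This is possible because the earlier blocks cover at most $\theta$ ordinals and nothing is removed from $\mathcal T^\infty_F$.
\end{proof}

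We return to $V[r]$. Put $u_p=r\circ e_p$. For $p$ of length $n$ let $v_p=(u_{p\res1},\dots,u_{p\res n})$, so that $v_\emptyset=\emptyset$. Define
$$f(v)=F_{|v|}(u_\emptyset,v),\qquad U=\{v_p\mid p\in(\theta^+)^{<\omega}\}.$$
The reals $u_p$ are distinct by (R3), so $v_p\wedge v_{p'}=v_{p\wedge p'}$. Statement (1) follows from (a) and (b).

Statement (2) is trivial for $n=0$, and for $n=1$ it is Lemma \ref{thick}(2). To pass from $n$ to $n+1$, let $B\subseteq C^{n+1}$ have positive measure and let $\mathcal N$ be a family of at most $\theta$ null sets. By Fubini's theorem and the induction hypothesis, there is $b\in C^n$ such that $vb\in U$, $m(B_b)>0$, and $m(N_b)=0$ for all $N\in\mathcal N$. By the case $n=1$ there is $u\in B_b$, outside all the $N_b$, with $vbu\in U$.

For (3), the exceptional set in (c) is a null Borel set coded in $V$, and $(u_\emptyset,v_p)$ avoids it by (R3).

For (4), write $v_p=vb$ and $v_{p'}=vc$, where $v=v_{p\wedge p'}$. In $V$, consider the tuples $(u,\tilde v,\tilde b,\tilde c)$ of the corresponding lengths for which the inclusion of Lemma \ref{collide} fails when $\At$ is computed from the maps $F_n(u,\cdot)$. They form an analytic set, which is null by that lemma and Fubini's theorem. So this set is contained in a null Borel set coded in $V$, and the containment persists in $V[r]$ by $\mathbf\Pi^1_1$ absoluteness. The entries of $(u_\emptyset,v,b,c)$ come from distinct nodes, hence from disjoint blocks. By (R3) this tuple avoids the null set, as required.
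\end{proof}

\section{Belief Hierarchies and Random Reals II}

Throughout this section we work in $V[r]$. When both strategy spaces are $C$, the two universal type spaces coincide, and we write $\lambda:T\to\Delta(C\times T)$. We shall apply Lemma \ref{univ} to type spaces in which both players have the same $(\Omega,\sigma,\beta)$, and then it gives a single map $h:\Omega\to T$.

The following theorem is a counterpart of the type lifts of \cite{z,zdet} with no measurability hypothesis.

\begin{thm}\label{lift} Let $S\subseteq C$, and let $K:S\to\Delta(C)$ be any function such that $S$ is thick for every $K(s)$. Then there is $t:S\to T$ such that for all $s\in S$,
\begin{equation}\label{liftcond}
\marg_C\lambda(t(s))=K(s)\quad\text{and}\quad\gr(t)\text{ is thick for }\lambda(t(s)).
\end{equation}
\end{thm}

\begin{proof} Call $t:D\to T$ a \emph{partial lift} if $D\subseteq S$ and (\ref{liftcond}) holds for all $s\in D$. The empty function is a partial lift, and so is the union of a chain of partial lifts. By Zorn's Lemma it suffices to extend a given partial lift $t:D\to T$ to one whose domain contains a given $s_0\in S\setminus D$.

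Identify the space of labels with $T\oplus\{*\}$ by a Borel isomorphism. The set
$$A=\{(s,K(s),t(s))\mid s\in D\}\cup\{(s,K(s),*)\mid s\in S\setminus D\}$$
is self-sustaining, since $\pt[A]=S$. Let $f$ and $U$ be given by Theorem \ref{tree} for $z_0=(s_0,K(s_0),*)$. We use $f$ to build a Borel type space on
$$\Omega=(C\times T)\oplus\Omega',\qquad\Omega'=\{(v,z)\in C^{<\omega}\times Z\mid z\in\At(v)\}.$$
The strategy map is given by $\sigma(s,\tau)=s$ on $C\times T$ and by $\sigma(v,z)=\pt(z)$ on $\Omega'$.

Define a Borel map $\rho:C^{<\omega}\to\Omega$ as follows. Given $v$, let $z=f(v)$. If $\lab(z)\in T$, put $\rho(v)=(\pt(z),\lab(z))$. If $\lab(z)=*$, put $\rho(v)=(v\res k,z)$, where $k$ is least such that $z\in\At(v\res k)$. In both cases $\sigma(\rho(v))=\pt(f(v))$.

We now define the beliefs. On $C\times T$ let $\beta(s,\tau)=\lambda(\tau)$. For $a=(v,z)\in\Omega'$, let $n$ be least with $W_n(v,z)>0$, and let
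$$L_a=\{b\in C^n\mid f(vb)=z\}.$$
Let $\beta^0(a)$ be the distribution of $\rho(vbu)$, where $(b,u)$ is distributed as $m^{n+1}$ conditioned on $L_a\times C$. This is a Borel kernel from $\Omega'$ to $\Omega$, which we reweight to correct its first-order beliefs. For $x\in C$ put
$$\psi(a,x)=\lim_{k\to\infty}\frac{\bel(z)([x\res k])}{(\sigma_*\beta^0(a))([x\res k])},$$
where $[x\res k]$ is the basic cylinder. We set $\psi(a,x)=0$ if a denominator vanishes or there is no finite limit. The function $\psi$ is Borel. By the martingale convergence theorem, $\psi(a,\cdot)$ is a density of $\bel(z)$ with respect to $\sigma_*\beta^0(a)$ whenever such a density exists. Let $\beta(a)$ be the measure with density $\psi(a,\sigma(\cdot))$ with respect to $\beta^0(a)$ if this is a probability measure, and let $\beta(a)=\beta^0(a)$ otherwise. Then $\beta$ is a Borel kernel on $\Omega$.

Only some of the types in $\Omega$ need agree with $K$. The ones we keep are
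$$\Gamma=\gr(t)\cup\rho[U].$$

\begin{claim}\label{inj} The map $\sigma$ is injective on $\Gamma$, and $D\cup\{s_0\}\subseteq\sigma[\Gamma]\subseteq S$.
\end{claim}

\begin{proof} Since $f[U]\subseteq A$, we have $\Gamma\cap(C\times T)=\gr(t)$. Every other member of $\Gamma$ has the form $(v,z)$, where $v\in U$, $z=(s,K(s),*)$ for some $s\in S\setminus D$, and $z$ lies in $\At(v)$ but not in $\At(v\res k)$ for any $k<|v|$. Two such members with the same strategy have the same $z$, say $(v,z)$ and $(v',z)$. By Theorem \ref{tree}(4), $z\in\At(v\wedge v')$, and minimality gives $v=v\wedge v'=v'$. Finally, $\sigma(\rho(\emptyset))=s_0$.
\end{proof}

\begin{claim}\label{good} If $a\in\Gamma$, then $\sigma_*\beta(a)=K(\sigma(a))$ and $\Gamma$ is thick for $\beta(a)$.
\end{claim}

\begin{proof} For $a\in\gr(t)$ this is (\ref{liftcond}). Otherwise $a=(v,z)$ with $v\in U$ and $z\in A$. Let $n$ be as in the definition of $\beta^0(a)$. The set of $b\in C^n$ such that $vb$ is not faithful is Borel. By Theorem \ref{tree}(2) and (3) it is disjoint from a thick set, so it is null. Hence for almost every $b\in L_a$, the image of $m$ under $u\mapsto\pt(f(vbu))$ is equivalent to $\bel(z)$. The measure $\sigma_*\beta^0(a)$ is the average of these images over $L_a$, so it too is equivalent to $\bel(z)$. The reweighting therefore gives
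$$\sigma_*\beta(a)=\bel(z)=K(\sigma(a)).$$
By Theorem \ref{tree}(2), the set of $(b,u)$ with $vbu\in U$ is thick for $m^{n+1}$. By Lemma \ref{thick}(1), $\rho[U]$ is thick for $\beta^0(a)$, and then also for $\beta(a)\ll\beta^0(a)$.
\end{proof}

Let $h:\Omega\to T$ be given by Lemma \ref{univ}. The summand $C\times T$ is a type space in its own right, and on it the projection to $T$ satisfies the equation of that lemma. By uniqueness, $h(s,\tau)=\tau$. So by Claim \ref{inj}, the formula
$$t'(\sigma(a))=h(a)\qquad(a\in\Gamma)$$
defines a function that extends $t$ and has $s_0$ in its domain. We have
$$\gr(t')=(\sigma,h)[\Gamma]\quad\text{and}\quad\lambda(h(a))=(\sigma,h)_*\beta(a).$$
By Claim \ref{good} and Lemma \ref{thick}(1), $t'$ is a partial lift.
\end{proof}

\begin{cor}\label{ke} Let $X$ be Polish, $S\subseteq X$, and $K:S\to\Delta(X)$, and suppose that $S$ is thick for every $K(s)$. Then $K$ has a kernel extension $(\Sigma,\bar K)$. Moreover, $\Sigma$ can be taken to be generated by an injection $\iota$ of $S$ into a Polish space such that $\iota[S]$ is thick for every $\iota_*\bar K(s)$. In particular $\Sigma$ is countably generated.
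\end{cor}

\begin{proof} Using a Borel embedding, we may assume that $X=C$. Take $t$ from Theorem \ref{lift}, let $\iota(s)=(s,t(s))$, and for Borel $B\subseteq C\times T$ put
$$\bar K(s)(\iota^{-1}(B))=\lambda(t(s))(B).$$
This defines a probability measure because $\gr(t)$ has outer measure one. It is a Borel function of $\iota(s)$, so $\bar K$ is a Markov kernel. The remaining assertions are (\ref{liftcond}).
\end{proof}

\begin{proof}[Proof of Theorems 1, 2 and 3] By Lemma \ref{thick}(3) and Corollary \ref{ke}, $\KEA$ holds in $V[r]$. Theorems 1 and 2 now follow from Theorem \ref{equiv}. If $E$ is universally measurable, then Theorem 1 and Lemma \ref{easy} give
$$\RAT(E)\subseteq\RCBRH(E)=\RCBR(E)\subseteq\RAT(E).$$
The other half of the independence is the counterexample under the Continuum Hypothesis in Theorem 8.2 of \cite{z}.
\end{proof}

\begin{rem} Theorem 1 holds for any finite number of players. Let $S_i$ be the rationalizable strategies of player $i$ and let $S_{-i}=\prod_{k\neq i}S_k$. For correlated conjectures, apply Remark \ref{restrict} to the disjoint union of all the $S_i$ and $S_{-i}$. Let $K$ send $s\in S_i$ to a justifying conjecture on $S_{-i}$, and send a profile in $S_{-i}$ to the uniform distribution on its coordinates. A kernel extension then makes each projection $S_{-i}\to S_k$ measurable, so $\bar K(s)$ is defined on the product $\sigma$-algebra. For independent conjectures, let $K(s)$ be the average of the marginals of a justifying conjecture, and give $s$ the product of the normalized restrictions of $\bar K(s)$ to the sets $S_k$, $k\neq i$.
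\end{rem}

\begin{rem} The $\sigma$-algebra has to depend on $K$. Suppose that one $\Sigma$ on $C$ served for every $K$. Using functions $K$ with two point masses as values, we see that $\Sigma$ would contain every set. Then $m$ would extend to all subsets of $C$, which has the consistency strength of a measurable cardinal.
\end{rem}

\section{Extendible Beliefs}

\begin{defn} A probability measure on $(\Omega,\Sigma)$ is \emph{extendible} if, for every countable family of subsets of $\Omega$, it extends to a measure on the $\sigma$-algebra generated by $\Sigma$ and the family. A set $S\subseteq X$ is \emph{tenable} for $\mu\in\Delta(X)$ if $\mu^*(S)=1$ and the trace of $\mu$ on $S$ is extendible. We define $\RATe(E)$ as in Definition \ref{rat}, with ``$S_j$ is tenable for $\mu$'' in place of $\mu(S_j)=1$. We let $\RCBRe(E)$ consist of the strategies played in models of $E$ in which every $\beta_i(a)$ is extendible.
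\end{defn}

Supersets of tenable sets are tenable, so $\RATe(E)$ is well defined and is the outcome of transfinite deletion. These definitions do not refer to a ground model.

Recall that a set is \emph{universally null} if it is null for every atomless finite Borel measure. Let $\mathrm{non}(\mathrm{null})$ be the least size of a set that is not Lebesgue null. Grzegorek \cite{grz} proved in $\ZFC$ that there is a universally null subset of $C$ of size $\mathrm{non}(\mathrm{null})$. In particular there is one of size $\aleph_1$.

\begin{lem}\label{un} Let $\nu$ be a finite measure on a measurable space $\Omega$. If some measurable $g:\Omega\to C$ has null fibers and universally null range, then $\nu=0$.
\end{lem}

\begin{proof} The measure $g_*\nu$ is atomless, so it vanishes on a Borel set containing the range of $g$.
\end{proof}

\begin{lem}\label{tenable} Suppose that $V$ satisfies the Continuum Hypothesis. In $V[r]$, a set $S\subseteq X$ is tenable for $\mu\in\Delta(X)$ if and only if it is thick for $\mu$.
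\end{lem}

\begin{proof} Suppose that $S$ is thick, and let $g:S\to C$ code a countable family of subsets of $S$ as in Proposition \ref{carlson}. Define $K:S\oplus C\to\Delta(X\oplus C)$ by
$$K(s)=\tfrac12\mu+\tfrac12\delta_{g(s)}\quad(s\in S),\qquad K(c)=\delta_c\quad(c\in C).$$
The set $S\oplus C$ is thick for all these measures, so there is a kernel extension $(\Sigma,\bar K)$ by Corollary \ref{ke}. For Borel $B\subseteq C$ we have
$$g^{-1}(B)=\{s\in S\mid\bar K(s)(B)=\tfrac12\}\in\Sigma.$$
For any $s\in S$, the restriction of $2\bar K(s)$ to $S$ thus extends the trace of $\mu$ and measures the family.

Conversely, suppose that $S$ is tenable but not thick. Since $\theta=\aleph_1$, there are a Borel set $B$ with $\mu(B)>0$ and null Borel sets $N_\alpha$ with $S\cap B\subseteq\bigcup_{\alpha<\omega_1}N_\alpha$. Let $\{y_\alpha\mid\alpha<\omega_1\}\subseteq C$ be universally null, with the $y_\alpha$ distinct. For $s\in S\cap B$ put $g(s)=y_\alpha$, where $\alpha$ is least with $s\in N_\alpha$. Some extension of the trace of $\mu$ makes $g$ measurable. Its restriction to $S\cap B$ contradicts Lemma \ref{un}.
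\end{proof}

\begin{proof}[Proof of Theorem 4] The first inclusion follows from Lemmas \ref{thick}(3) and \ref{tenable}, the second is trivial, and the third is in Lemma \ref{easy}. It remains to prove the equality.

Take a model of $E$ with extendible beliefs, and let $S_i=\sigma_i[\Omega_i]$. Given $a\in\Omega_i$ and countably many subsets of $S_j$, extend $\beta_i(a)$ to their preimages under $\sigma_j$ and push the extension forward. This shows that $S_j$ is tenable for the first-order belief of $a$. Hence $(S_1,S_2)\subseteq\RATe(E)$.

Conversely, let $S_i=\RATe(E)_i$. For $s\in S_i$ choose $K_i(s)$ such that $(s,K_i(s))\in E_i$ and $S_j$ is tenable, hence thick, for $K_i(s)$. Corollary \ref{ke} and Remark \ref{sum} give a canonical model on $(S_1,S_2)$. The map $\iota$ of that corollary identifies each $\bar K(s)$ with the trace of a Borel measure on a thick set. So every belief of the model is extendible, by Lemma \ref{tenable}.
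\end{proof}

\begin{rem} If $E$ is universally measurable, the first four terms in Theorem 4 coincide, by Theorem 3 and Lemma \ref{easy}. If the stages of the deletion procedure are universally measurable, all five coincide, however irregular $E$ may be.
\end{rem}

\section{Counterexamples in ZFC}

We now prove Theorem 5, with no assumption beyond $\ZFC$. Fix a set $N\subseteq C$ of size $\mathrm{non}(\mathrm{null})$ such that
$$m^*(N)=m^*(C\setminus N)=1.$$
If $\mathrm{non}(\mathrm{null})=2^{\aleph_0}$, a Bernstein set will do. Otherwise close a non-null set of least size under finite changes of coordinates. The result has outer measure one by the zero-one law, and it contains no perfect set. By Grzegorek's theorem we can also fix an injection $g:N\to C$ with universally null range.

The graph of $g$ is universally null, and hence universally measurable. Indeed, an atomless measure giving it positive outer measure would induce a nonzero measure on the graph, and the second projection would contradict Lemma \ref{un}. A graph of this kind is used in \cite{zcorr} to separate two definitions of correlated equilibrium.

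\begin{thm} There is a game $G_1$ with compact Polish strategy spaces and universally measurable payoffs such that $\RAT(G_1)\not\subseteq\RCBR(G_1)$.
\end{thm}

\begin{proof} Let $Y=C\times C^+$, let $C'=\{c'\mid c\in C\}$ be a second copy of $C$, and put
$$X_1=Y\oplus\Delta(C^+),\qquad X_2=C\oplus C'.$$
Let $\phi:X_2\to C^+$ be the identity on $C$ and equal to $*$ on $C'$. Put $\pi_1(y,s)=q(m,\phi(s))$ for $y\in Y$, and $\pi_1(\nu,s)=q(\nu,\phi(s))$ for $\nu\in\Delta(C^+)$. By (\ref{score}), each $y\in Y$ is a best response to the measure $m$ on $C$ and to no other belief. For $x,c\in C$ and $y\in X_1$ let
\begin{align*}
\pi_2(x,y)&=\begin{cases}1&\text{if }y=(x,*)\text{, or if }x\in N\text{ and }y=(x,g(x)),\\0&\text{otherwise,}\end{cases}\\
\pi_2(c',y)&=\begin{cases}2&\text{if }y=(\bar x,*)\text{ with }(\bar x,c)\in\gr(g),\\1&\text{otherwise.}\end{cases}
\end{align*}
These payoffs are universally measurable because $\gr(g)$ is.

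The strategies in $C'$ guarantee $1$. So $x\in C$ is a best response to $\mu$ exactly when it earns $1$ almost surely and no $c'$ earns more in expectation. For $x\notin N$ this means that $\mu=\delta_{(x,*)}$. For $x\in N$ it means that $\mu=\delta_{(x,g(x))}$, since any mass on $(x,*)$ makes $g(x)'$ a better response. In particular the pair $(Y,C)$ is justified.

Suppose that some $y\in Y$ belongs to $\RCBR(G_1)_1$, with witness $\tau$. Then $\lambda_1(\tau)$ has marginal $m$ and concentrates on a Borel set $B\subseteq R^1_2\cap(C\times T_2)$. Split $B$ into two Borel pieces, according to whether or not the first-order belief of player 2 gives probability one to $C\times\{*\}$. The projections of these pieces are analytic subsets of $C\setminus N$ and of $N$, and their union has measure one. So $N$ is measurable, a contradiction.
\end{proof}

\begin{thm} There are games $G_2$ and $G_3$ with compact Polish strategy spaces such that
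$$\RCBRH(G_2)\not\subseteq\RAT(G_2)\quad\text{and}\quad\RATo(G_3)\not\subseteq\RCBRH(G_3).$$
\end{thm}

\begin{proof} Let $G_2=G(K,K)$, where $K(s)=m$ for $s\in N$. By Lemma \ref{br}, giving every type the trace of $m$ on $N$ produces a canonical model on $(N,N)$. On the other hand $\RAT(G_2)_j\cap C\subseteq N$, so $\RAT(G_2)_j$ has inner measure zero for $m$. Hence no member of $N$ is rationalizable.

For $G_3$, fix a continuous injection $c\mapsto m_c$ of $C$ into the measures equivalent to $m$, for example by varying the bias of the first coin. Let $G_3=G(K,K)$, where now $K(s)=m_{g(s)}$ for $s\in N$. Every $m_c$ gives $N$ outer measure one, so $(N,N)\subseteq\RATo(G_3)$. Suppose that some model has a type $a\in\Omega_1$ with $\sigma_1(a)\in N$. By Lemma \ref{br}, $\beta_1(a)$ concentrates on $\sigma_2^{-1}(C)$, and every type $b$ in this set plays a member of $N$ and has first-order belief $m_{g(\sigma_2(b))}$. First-order beliefs depend measurably on types, so $g\circ\sigma_2$ is measurable on $\sigma_2^{-1}(C)$. Its fibers are null for $\beta_1(a)$, because $g$ is injective and the first-order belief of $a$ is atomless. This contradicts Lemma \ref{un}.
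\end{proof}

\begin{rem} By Theorem \ref{equiv} and Proposition \ref{carlson}, $\KEA$ implies that Lebesgue measure extends to any countable family of sets. We do not know whether the converse holds. Nor do we know whether $\KEA$ follows from the inclusion $\RAT(E)\subseteq\RCBRH(E)$ for all $E$, when the models are not required to be canonical.
\end{rem}

\end{document}
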